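\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tN}{\tilde N}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathrm{vol}}

\title[Weakly quasiregular mappings into closed manifolds]{Continuity of weakly quasiregular mappings into closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Iwaniec, a weakly $K$-quasiregular mapping into $\R^n$ of class $W^{1,p}$ is quasiregular, and hence continuous, once $p<n$ is close enough to $n$. We determine, for $n\geq3$, which closed oriented $n$-manifolds can replace $\R^n$ as the target. They are exactly those whose universal cover has the real cohomology of neither $\Sph^n$ nor $\Sph^{n-1}$. Moreover, $p$ can be chosen to depend on $n$ and $K$ only, and not on the target or its metric, unless the target rationally resembles the quotient manifold of a Schottky group. As an application, closed sets of small positive dimension are removable for $K$-quasiregular mappings into any closed manifold that is not quasiregularly elliptic.
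\end{abstract}

\maketitle

\section{Introduction}

In what follows $n\geq 3$, and $M$ and $N$ are smooth, connected, oriented Riemannian $n$-manifolds without boundary. The manifold $N$ is compact, and $\tN$ is its universal cover. Cohomology has real coefficients.

A Sobolev mapping $f$ between oriented $n$-manifolds is \emph{weakly $K$-quasiregular} if
$$|Df|^n\leq KJ_f\quad\text{almost everywhere.}$$
It is \emph{quasiregular} if it also has a continuous representative in $W^{1,n}_{\loc}$. For Euclidean targets the exponent $n$ need not be assumed in advance. This was discovered by Iwaniec and Martin \cite{IM} in even dimensions, and proved in general by Iwaniec \cite{I}.

\begin{theorem}\label{T1}
For every $K\geq1$ there is $p=p(n,K)<n$ such that every weakly $K$-quasiregular mapping in $W^{1,p}_{\loc}(\Omega,\R^n)$, $\Omega\subset\R^n$, is quasiregular.
\end{theorem}

The conclusion fails for $p<nK/(K+1)$, even for bounded continuous mappings \cite{IM,HZ}.

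Theorem~\ref{T1} does not pass to manifolds through charts, because a mapping that is not yet known to be continuous need not send any ball into a chart. Goldstein, Haj\l asz and Pakzad \cite{GHP} proved that $W^{1,n}(M,N)$ mappings of finite distortion are continuous. Goldstein and Haj\l asz \cite{GH} extended this to Orlicz--Sobolev classes $W^{1,P}$ with
\begin{equation}\label{div}
\int_1^\infty P(t)\,t^{-n-1}\,dt=\infty,
\end{equation}
such as $Df\in L^n\log^{-1}L$, provided that $\tN$ is not a rational homology sphere. They also gave counterexamples when $\tN$ is a sphere. Thus below $W^{1,n}$ a local regularity statement depends on the global topology of the target.

Condition \eqref{div} excludes every space $W^{1,p}$ with $p<n$. In these spaces topological singularities appear, and the approximation by Lipschitz mappings used in \cite{GH} is in general impossible. Our first result decides, for every closed target, whether Theorem~\ref{T1} holds.

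\begin{theorem}\label{T2}
The following dichotomy holds.
\begin{itemize}
\item If $\tN$ has the cohomology of neither $\Sph^n$ nor $\Sph^{n-1}$, then for every $K\geq1$ there is $p=p(N,K)<n$ such that every weakly $K$-quasiregular mapping in $W^{1,p}_{\loc}(M,N)$ is quasiregular.
\item If $\tN$ has the cohomology of $\Sph^n$ or of $\Sph^{n-1}$, then for some $K$ there is a discontinuous weakly $K$-quasiregular mapping of the unit ball $\mathbb B^n$ into $N$ that belongs to $W^{1,p}$ for all $p<n$.
\end{itemize}
\end{theorem}

One might expect the exponent to deteriorate with the geometry of $N$. Outside one narrow topological class it does not. We call $N$ a \emph{rational Schottky manifold} if $\pi_1(N)$ is virtually free (possibly finite) and $H^k(\tN)=0$ for $1\leq k\leq n-2$. The models are the connected sums $X_r$ of $r\geq 0$ copies of $\Sph^{n-1}\times\Sph^1$, where $X_0=\Sph^n$.

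\begin{theorem}\label{T3}
For every $K\geq1$ there is $p=p(n,K)<n$ with the following property. If $N$ is not a rational Schottky manifold, then every weakly $K$-quasiregular mapping in $W^{1,p}_{\loc}(M,N)$ is quasiregular.
\end{theorem}

So a single exponent serves all aspherical manifolds, all simply connected manifolds other than rational homology spheres, and all $3$-manifolds whose fundamental group is not virtually free, with arbitrary metrics. For $X_r$, $r\geq2$, each metric admits an exponent, but no exponent works for all metrics (Example~\ref{schottky}). We do not determine the best exponent in Theorem~\ref{T3}. It is at least $n-1$, even for $K=1$.

Recall that $N$ is \emph{quasiregularly elliptic} if it receives a non-constant quasiregular mapping from $\R^n$. Okuyama and Pankka \cite{OP} proved that isolated points are removable for quasiregular mappings into $N$ exactly when $N$ is not quasiregularly elliptic. We extend this great Picard theorem to sets of positive dimension.

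\begin{corollary}\label{C4}
Suppose that $N$ is not quasiregularly elliptic, and let $K\geq1$. There is $\delta>0$ such that if $E\subset M$ is closed and has packing dimension less than $\delta$, then every $K$-quasiregular mapping $M\setminus E\to N$ extends quasiregularly to $M$. If $N$ is not a rational Schottky manifold, $\delta$ depends on $n$ and $K$ only.
\end{corollary}

To prove Theorem~\ref{T3} we pull back from $\tN$ a bounded solution of a conformally invariant equation. The pull-back satisfies an inequality whose constants do not involve $N$. Such a solution can vanish on a large set, so at first it only shows that the cluster sets of $f$ are proper subsets of $N$. A Casorati--Weierstrass argument then finishes the proof.

Conformally harmonic forms were applied to quasiregular mappings into closed manifolds by Bonk and Heinonen \cite{BH}; see also \cite{HIMO,Pr} for Jacobian estimates based on cohomology. Self-improvement for pairs of closed forms goes back to \cite{I,IS,ISS}. Our version of it combines the level set method of Lewis \cite{L} with the estimate of \cite{CLMS}. The new ingredients are its extension to logarithms of positive $n$-harmonic functions, and the construction of solutions with no flux through spheres.

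Section~\ref{S2} contains the topology of rational Schottky manifolds, and Section~\ref{S3} the facts about Sobolev mappings. Harmonic forms are constructed in Section~\ref{S4}. The second part of Theorem~\ref{T2} is proved in Section~\ref{S5}. Section~\ref{S6} proves Theorem~\ref{T3}, and Section~\ref{S7} completes the proofs of Theorem~\ref{T2} and Corollary~\ref{C4}.

\subsection{Notation}
Constants $C$ may change from line to line. We write $Q(x,r)$ for the open coordinate cube with center $x$ and side $r$, $\fint$ for an average, and $*$ for the Hodge star. Forms that are not smooth are closed in the sense of distributions. The group $\Gamma=\pi_1(N)$ acts on $\tN$ by deck transformations. A \emph{sphere} in a manifold $V$ is a Lipschitz mapping $\Sph^{n-1}\to V$. We fix the exponent
$$q=n-\tfrac14 .$$

\section{Rational Schottky manifolds}\label{S2}

Let $\ell:\R\to\tN$ be a proper, locally Lipschitz curve, and let $\ell_+$, $\ell_-$ be its restrictions to the two half-lines. We call $\ell$ an \emph{unlinked line} if
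\begin{itemize}
\item[a)] its intersection number with every sphere in $\tN$ is zero, and
\item[b)] for each $R$, the centers of the balls of radius $R$ that meet both $\ell_+$ and $\ell_-$ form a bounded set.
\end{itemize}

When $\Gamma$ has a free subgroup $F$ of finite index, we use the Cayley tree of $F$, with vertices identified with an orbit in $\tN$. We also fix a partition of unity $\psi_\gamma=\psi\circ\gamma^{-1}$, $\gamma\in F$, where $\psi\in C_c^\infty(\tN)$.

\begin{lemma}\label{top}
If $N$ is not a rational Schottky manifold, then at least one of the following holds.
\begin{itemize}
\item[(i)] For some $2\leq k\leq n/2$ there are smooth, compactly supported, closed forms $\alpha_0,\beta_0$ on $\tN$, of degrees $k$ and $n-k$, with $\int\alpha_0\wedge\beta_0\neq0$.
\item[(ii)] $\tN$ contains an unlinked line.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that both statements fail.

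\emph{Step 1: $\Gamma$ is virtually free.} By Dunwoody's theorem \cite{D}, a finitely presented group that is not virtually free has a finitely generated one-ended subgroup $H$. Suppose $\Gamma$ has one. Map a Cayley graph of $H$ equivariantly into $\tN$, and let $\ell$ be the image of a bi-infinite geodesic. Since $H$ acts properly, the distance between $\ell(s)$ and $\ell(t)$ tends to infinity with $|s-t|$. Hence $\ell$ is proper and satisfies b). Since $H$ has one end, for large $s$ we can join $\ell(s)$ to $\ell(-s)$ outside any given sphere. The resulting loop is null-homotopic, which gives a). This contradicts our assumption.

\emph{Step 2.} Let $\mathcal C$ be the algebra of smooth functions $v$ on $\tN$ such that $dv$ has compact support. Then $\mathcal C/C_c^\infty$ is the algebra of locally constant functions on the space of ends. Let $\mathcal A$ consist of those $v\in\mathcal C$ for which $dv\wedge a$ has a compactly supported primitive whenever $a$ is a smooth closed form of degree $k$, $2\leq k\leq n-2$. We claim that $\mathcal A=\mathcal C$.

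The space $\mathcal A$ contains $C_c^\infty$ and the constants. It is also an algebra. Indeed, let $v,v'\in\mathcal A$ and $dv\wedge a=d\sigma$, where $\sigma$ has compact support. Then $va-\sigma$ is closed, and
$$d(vv')\wedge a=dv'\wedge(va-\sigma)+d(v'\sigma).$$

The Poincar\'e dual of a sphere $S$ has the form $dv_S$ with $v_S\in\mathcal C$. For every closed form $b$ of degree $n-1-k$,
$$\int dv_S\wedge a\wedge b=\pm\int_S a\wedge b=0,$$
because $H^k(\Sph^{n-1})=0$. By Poincar\'e duality $v_S\in\mathcal A$. A proper curve joining two different ends satisfies b), so it has non-zero intersection number with some sphere $S$. Then $v_S$ separates these two ends. A unital algebra of locally constant functions that separates the points of a compact space contains all locally constant functions. The claim follows.

\emph{Step 3: the cohomology vanishes.} For an oriented edge $e$ of the Cayley tree, let $v_e$ be the sum of the $\psi_\gamma$ over the vertices beyond $e$. Then $v_e\in\mathcal C$, and $dv_e$ is supported within a fixed distance of $e$. For closed $a$ of degree $2\leq k\leq n-2$, Step 2 gives $dv_e\wedge a=d\sigma_e$ with $\sigma_e$ compactly supported.

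We can take $\sigma_e$ supported within a distance of $e$ that is independent of $a$ and $e$. To see this, choose a smooth bounded domain $W\supset\operatorname{supp}dv_e$. The kernel of $H_c^{k+1}(W)\to H_c^{k+1}(\tN)$ has finite dimension, so it already dies in a larger bounded domain. There are only finitely many orbits of edges.

Suppose that $a$ is not exact. Then $\int a\wedge b\neq0$ for some compactly supported closed form $b$. Summing over the edges that leave a large ball of the tree, put
$$a'=\Big(1-\sum_e v_e\Big)a+\sum_e\sigma_e .$$
This form is closed, has compact support, and equals $a$ on the support of $b$. So (i) holds, a contradiction. As $H^1(\tN)=0$, the manifold $N$ is a rational Schottky manifold.
\end{proof}

\begin{lemma}\label{rank}
The cover $\tN$ has the cohomology of $\Sph^n$, respectively of $\Sph^{n-1}$, if and only if $N$ is a rational Schottky manifold and $F$ has rank $0$, respectively $1$. If $\Gamma$ has a free subgroup of finite index and rank at least $2$, then the volume form of $\tN$ has a bounded smooth primitive.
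\end{lemma}

\begin{proof}
We have $H^n(\tN)\neq0$ exactly when $\Gamma$ is finite, and then $H^{n-1}(\tN)=0$. For infinite $\Gamma$, the space $H^{n-1}(\tN)=H^1_c(\tN)^*$ is one-dimensional exactly when $\tN$ has two ends, that is, when $\Gamma$ is virtually $\mathbb Z$.

The second statement is a known consequence of non-amenability, cf.\ \cite{BW}. Direct the tree away from a root. Let each vertex pass on to its children, in equal shares, the amount it receives plus one. There are at least three children, so the flow $\theta_e$ along each edge is at most $1$. For an edge $e$ from $\gamma$ to $\gamma'$, choose equivariantly a compactly supported primitive $\sigma_e$ of $(\psi_\gamma-\psi_{\gamma'})\vol$. Then $\sum_e\theta_e\sigma_e$ is a bounded primitive of $\vol$.
\end{proof}

\section{Sobolev mappings}\label{S3}

From now on $\Omega\subset\R^n$ is an open cube, and $Y$ stands for $N$ or $\tN$. Sobolev mappings into $Y$ are defined by means of a proper isometric embedding of $Y$ in a Euclidean space.

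\subsection{Lifts and pull-backs}
For $p\geq2$, every $f\in W^{1,p}(\Omega,N)$ has a lift $\tf\in W^{1,p}(\Omega,\tN)$, and $|D\tf|=|Df|$ almost everywhere \cite{BC}.

\begin{lemma}\label{pull}
Let $u\in W^{1,q}(\Omega,Y)$ take values in a closed set $Z$ contained in an open set $V\subset Y$. Let $\omega$ be a continuous closed $k$-form on $V$, $1\leq k\leq n-1$. If $k=n-1$, assume that $\omega$ has zero integral over every sphere in $V$. Then $\int_{\partial R}u^*\omega=0$ for almost every translate $R\Subset\Omega$ of any $(k+1)$-dimensional coordinate cube. If $\omega$ is bounded on $Z$, then $u^*\omega$ is closed.
\end{lemma}

\begin{proof}
Since $q>n-1$, for almost every translate the mapping $u|_{\partial R}$ is continuous and of class $W^{1,q}$. It is a limit, uniformly and in $W^{1,q}$, of Lipschitz mappings into $V$. This settles the case $k=n-1$. If $k\leq n-2$, then $u$ is also continuous on almost every $R$, so these Lipschitz mappings are null-homotopic in $V$. Finally, if $u^*\omega$ is integrable, its mollifications have zero integral over the boundaries of all coordinate cubes. Hence they are closed.
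\end{proof}

\subsection{Self-improvement}
Let
$$\varphi_{x,r}(y)=r^{-n}\prod_{i=1}^n\Big(1-\frac{|y_i-x_i|}{r}\Big)_+,\qquad g_{x,r}=\Big(\fint_{Q(x,4r)}g^q\Big)^{1/q}.$$
We say that $0\leq g\in L^q(\Omega)$ is \emph{$L$-regular} if there is a linear functional $T$ on compactly supported Lipschitz functions such that
\begin{align}
&|T(\varphi_{x,r})|\leq L\,g_{x,r}^n &&\text{whenever }Q(x,4r)\Subset\Omega,\label{Ta}\\
&g(y)^n\leq L\liminf_{r\to0,\ y\in\overline{Q(x,2r)}}T(\varphi_{x,r})&&\text{for almost every }y.\label{Tb}
\end{align}

\begin{lemma}\label{self}
There is $\eps=\eps(n,L)\in(0,1/8)$ such that every $L$-regular $g\in L^{n-\eps}(\Omega)$ satisfies
\begin{equation}\label{gain}
\|g\|_{L^{n+\eps}(\Omega')}\leq C(n,L,\Omega',\Omega)\,\|g\|_{L^{n-\eps}(\Omega)}\quad\text{for }\Omega'\Subset\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Fix $Q_0=Q(x_0,4r_0)\Subset\Omega$ and put $r_j=2^{-j}r_0$. Consider the random walk $x_{j+1}=x_j+r_{j+1}e_j$, where all coordinates of all the $e_j$ are independent and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. The refinement identity for the hat function says that $\varphi_{x_j,r_j}$ is the conditional expectation of $\varphi_{x_{j+1},r_{j+1}}$ given $x_j$. Hence $m_j=T(\varphi_{x_j,r_j})$ is a martingale, and $x_\infty=\lim x_j$ has the law $d\mu=\varphi_{x_0,r_0}\,dy$.

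The cubes $Q(x_j,4r_j)$ decrease, and $x_\infty\in\overline{Q(x_j,2r_j)}$. Put $a_j=g_{x_j,r_j}$. Let $G^q$ be the non-centered maximal function of $g^q\chi_{Q_0}$ over cubes. Then $a_{j+1}\leq4a_j$ and $a_j\leq G(x_\infty)$.

For $t\geq a_0$, stop the walk at the first $j$ with $a_j>t$. By \eqref{Ta} the stopped martingale is bounded by $L(4t)^n$. The walk never stops if $G(x_\infty)\leq t$. So \eqref{Tb} and Fatou's lemma give
$$\int_{\{G\leq t\}}g^n\,d\mu\leq L^2a_0^n+L^2(4t)^n\mu(\{G>t\}).$$
Let $0<\delta<1/8$ and $s=n-\delta$, and suppose that $g\in L^s_{\loc}$. Multiply by $\delta t^{-1-\delta}$ and integrate over $t\geq a_0$ to get
$$\int g^nG^{-\delta}\,d\mu\leq L^2a_0^s+CL^2\delta\int G^s\,d\mu .$$
Young's inequality gives $g^s\leq g^nG^{-\delta}+\delta G^s$. By the maximal theorem with exponent $s/q$,
$$\fint_{Q(x_0,r_0)}g^s\leq CL^2\Big(\fint_{Q_0}g^q\Big)^{s/q}+CL^2\delta\fint_{Q_0}g^s,\qquad C=C(n).$$
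If $\delta\leq\delta_0(n,L)$, we may apply Gehring's lemma in the form of Giaquinta and Modica \cite[Chapter~V, Proposition~1.1]{Gi}. It yields $g\in L^{s+\eps_1}_{\loc}$, with a local norm estimate. Since $s/q$ stays in a compact subset of $(1,\infty)$, the gain $\eps_1=\eps_1(n,L)>0$ does not depend on $s$. Finitely many repetitions prove \eqref{gain}.
\end{proof}

\subsection{Two criteria for regularity}
In both lemmas below $0\leq g\in L^q(\Omega)$.

\begin{lemma}\label{divcurl}
Let $A$ and $B$ be closed forms of degrees $k$ and $n-k$, $1\leq k\leq n-1$, with
$$|A|\leq Lg^k,\qquad |B|\leq Lg^{n-k},\qquad g^n\leq L*(A\wedge B).$$
Then $g$ is $C(n,L)$-regular.
\end{lemma}

\begin{proof}
Let $s$ be the exponent conjugate to $q/(n-k)$. Since $q\geq n^2/(n+1)$, it does not exceed the Sobolev conjugate of $q/k$. By the Sobolev--Poincar\'e inequality for forms \cite{IL}, on each cube $Q$ of side $r$ we have $A=da$ with
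$$\Big(\fint_Q|a|^s\Big)^{1/s}\leq Cr\Big(\fint_Q|A|^{q/k}\Big)^{k/q}.$$
Put $T(\phi)=-\int d\phi\wedge a\wedge B$. By mollification, this does not depend on the choice of the primitive $a\in L^s$. H\"older's inequality gives
$$|T(\varphi_{x,r})|\leq C\Big(\fint_{Q(x,4r)}|A|^{q/k}\Big)^{k/q}\Big(\fint_{Q(x,4r)}|B|^{q/(n-k)}\Big)^{(n-k)/q},$$
which proves \eqref{Ta}. The expression $T(\varphi_{x,r})$ is bilinear in $A$ and $B$, and it equals $*(A\wedge B)$ for constant forms. Hence the same estimate shows that it tends to $*(A\wedge B)(y)$ at Lebesgue points $y$. This proves \eqref{Tb}.
\end{proof}

In the second criterion the relevant form need not be closed. We only control its flux through cubes on whose boundary an auxiliary function is nearly constant.

\begin{lemma}\label{flux}
Let $w\in W^{1,q}_{\loc}(\Omega,\R^\nu)$, and let $\Xi,\Xi_1,\dots,\Xi_\nu$ be measurable $(n-1)$-forms with
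$$|Dw|\leq Lg,\qquad|\Xi|+\sum_i|\Xi_i|\leq Lg^{n-1},\qquad g^n\leq L*\sum_idw_i\wedge\Xi_i .$$
Suppose that for every $r$ and almost every $z$, the cube $Q=Q(z,r)\Subset\Omega$ has the following property: if $c\in\R^\nu$ and $|w-c|\leq1$ on $\partial Q$, then
\begin{equation}\label{fl}
\Big|\int_{\partial Q}\Big(\Xi-\sum_i(w_i-c_i)\Xi_i\Big)\Big|\leq L\int_{\partial Q}|w-c|^2g^{n-1}.
\end{equation}
Then $g$ is $C(n,\nu,L)$-regular.
\end{lemma}

\begin{proof}
Put $T(\phi)=-\int d\phi\wedge\Xi$. Fix $Q(x,4r)\Subset\Omega$, let $c$ be the mean of $w$ over this cube, and set
$$a=rg_{x,r},\qquad T'=-\sum_i\int d\varphi_{x,r}\wedge(w_i-c_i)\Xi_i .$$
The exponent conjugate to $q/(n-1)$ is $4q/3$, and the Sobolev conjugate of $q$ is $4nq$. Hence
\begin{equation}\label{moments}
r^{n-1}\fint_{Q(x,4r)}|w-c|^jg^{n-1}\leq Ca^{n-1+j},\qquad j=0,1,2 .
\end{equation}
In particular $r^n|T(\varphi_{x,r})|\leq Ca^{n-1}$ and $r^n|T'|\leq Ca^n$. We claim that
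\begin{equation}\label{error}
r^n|T(\varphi_{x,r})-T'|\leq Ca^{n+1/2}\quad\text{if }a\leq1 .
\end{equation}

By scaling, assume $r=1$. Choose $z$ uniformly at random in $Q(x,1)$, and put $Q_z=Q(z,1)$. The function $\varphi_{x,1}$ is the expectation of $\chi_{Q_z}$. Therefore
$$T(\varphi_{x,1})-T'=\mathbb E\int_{\partial Q_z}\Big(\Xi-\sum_i(w_i-c_i)\Xi_i\Big).$$
Also $\mathbb E\int_{\partial Q_z}h\leq C\int_{Q(x,2)}h$ for $h\geq0$, by Fubini's theorem.

Call $z$ \emph{bad} if $\partial Q_z$ contains a Lebesgue point $y$ of $w$ with $|w(y)-c|>1$. We show that this has probability at most $Ca^{2q}$, and for this we may assume that $a$ is small. For such a point $y$, Poincar\'e's inequality on the cubes $Q(y,2^{-j})$ gives
$$\frac12\leq C\sum_{j\geq0}2^{-j}\Big(\fint_{Q(y,2^{-j})}g^q\Big)^{1/q}.$$
Compare this with the series $\sum 2^{-j/(4q)}$. We find $\varrho=2^{-j}$ such that $\varrho^{1/2}\leq C\int_{Q(y,\varrho)}g^q$. By the Vitali covering lemma, all these points $y$ are covered by cubes of sides $5\varrho_i$ with $\sum\varrho_i^{1/2}\leq Ca^q$. Thus $\sum\varrho_i\leq Ca^{2q}$. The boundary $\partial Q_z$ meets the $i$-th cube with probability at most $C\varrho_i$, so the bound follows.

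For almost every $z$ that is not bad, \eqref{fl} applies. For bad $z$ we bound the integrand by $C(1+|w-c|^2)g^{n-1}$. By \eqref{moments} and H\"older's inequality,
$$|T(\varphi_{x,1})-T'|\leq Ca^{n+1}+C(a^{2q})^{3/(4q)}a^{n-1}.$$
This proves \eqref{error}, and with it \eqref{Ta}.

Now let $y$ be a Lebesgue point of $g$ and $Dw$ in $L^q$, and of the $\Xi_i$ in $L^{q/(n-1)}$. As $r\to0$ with $y\in\overline{Q(x,2r)}$, we have $a=O(r)$, so $T(\varphi_{x,r})-T'\to0$. By the Sobolev--Poincar\'e inequality, $w-c$ differs from $Dw(y)(\cdot-x)$ by $o(r)$ in the $L^{4q/3}$ mean. Hence $T'\to*\sum_i dw_i\wedge\Xi_i(y)$, which gives \eqref{Tb}.
\end{proof}

\section{Conformally harmonic forms}\label{S4}

For a $k$-form $\alpha$, $1\leq k\leq n/2$, put $\alpha^\sharp=|\alpha|^{n/k-2}*\alpha$. We call $\alpha\in L^{n/k}_{\loc}$ \emph{conformally harmonic} if $\alpha$ and $\alpha^\sharp$ are both closed. For $k=1$ this means that locally $\alpha=du$ with $u$ an $n$-harmonic function.

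Conformally harmonic forms are locally H\"older continuous, and $\sup_B|\alpha|\leq C\|\alpha\|_{L^{n/k}(2B)}$ on small balls; see \cite{U} and, for Riemannian metrics, \cite{Ha}. For $n$-harmonic functions we also use the strong maximum principle, Harnack's inequality \cite{HKM}, and the bound for the H\"older norm of $du$ on $B$ by the oscillation of $u$ on $2B$ \cite{To}. On $\tN$ the constants are uniform, because $\Gamma$ acts cocompactly.

A conformally harmonic form $\alpha$ on an open set $V\subset Y$ is \emph{admissible} if $k\geq2$, or if $k=1$ and $\alpha^\sharp$ has zero integral over every sphere in $V$. An \emph{admissible density} on $V$ is a function $\rho\not\equiv0$ of one of two kinds:
\begin{itemize}
\item $\rho=|\alpha|^{1/k}$, where $\alpha$ is an admissible $k$-form;
\item $\rho=|d\log h|$, where $h>0$ and $dh$ is admissible.
\end{itemize}

\begin{proposition}\label{density}
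For $K\geq1$ there is $\eps=\eps(n,K)\in(0,1/8)$ with the following property. Let $u\in W^{1,n-\eps}(\Omega,Y)$ be weakly $K$-quasiregular, with values in a closed set $Z$. Let $\rho$ be an admissible density on an open set $V\supset Z$, and suppose that $\rho$ is bounded on $Z$. Then $g=\rho(u)|Du|$ satisfies \eqref{gain}, with a constant depending only on $n,K,\Omega',\Omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{self}, it suffices to show that $g$ is $C(n,K)$-regular.

If $\rho=|\alpha|^{1/k}$, then $A=u^*\alpha$ and $B=u^*\alpha^\sharp$ are closed by Lemma~\ref{pull}. Moreover $*(A\wedge B)=\rho(u)^nJ_u\geq g^n/K$. So Lemma~\ref{divcurl} applies.

If $\rho=|d\log h|$, put $v=(n-1)\log h$, $w=v\circ u$, $\Xi_1=u^*(dv)^\sharp$ and $\Xi=-\Xi_1$. The function $w$ is absolutely continuous on almost all lines and $|Dw|\leq(n-1)g$, so $w\in W^{1,q}_{\loc}$. Also $|\Xi_1|\leq Cg^{n-1}$ and $*(dw\wedge\Xi_1)\geq g^n/K$. The form $e^v(dv)^\sharp$ is a constant multiple of $(dh)^\sharp$. Hence Lemma~\ref{pull} gives $\int_{\partial Q}e^w\Xi_1=0$ for almost every cube, and therefore
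$$\int_{\partial Q}\big(\Xi-(w-c)\Xi_1\big)=\int_{\partial Q}\big(e^{w-c}-1-(w-c)\big)\Xi_1 .$$
This implies \eqref{fl}, so Lemma~\ref{flux} applies.
\end{proof}

\begin{proposition}\label{exist}
If $N$ is not a rational Schottky manifold, then $\tN$ carries a bounded admissible density.
\end{proposition}

\begin{proof}
In case (i) of Lemma~\ref{top}, let $\alpha$ minimize the $L^{n/k}$ norm in the closure of $\alpha_0+dC_c^\infty$. It is conformally harmonic, and it is bounded by the local estimate above. It is non-zero because $\int\alpha\wedge\beta_0=\int\alpha_0\wedge\beta_0$.

In case (ii), let $\ell$ be an unlinked line and $o=\ell(0)$. Scale the metric so that all balls of radius $10$ are nearly Euclidean.

\emph{Step 1: a Green function whose flux follows $\ell_+$.} Let $\omega_j\geq0$ be a smooth $n$-form with integral $1$, supported in $B(\ell(j),1)$. Let $u_j$ minimize
$$\frac1n\int|du|^n-\int u\,(\omega_0-\omega_j)$$
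among all $u\in W^{1,n}_{\loc}(\tN)$ with $du\in L^n$. A minimizer exists by Poincar\'e's inequality, and
\begin{equation}\label{EL}
\int dv\wedge(du_j)^\sharp=\int v\,(\omega_0-\omega_j)\quad\text{whenever }dv\in L^n .
\end{equation}

Let $y$ be at distance more than $3$ from $o$ and from $\ell(j)$. Let $a$ and $b$ be the minimum and maximum of $u_j$ on $\overline{B(y,1)}$, and let $v$ be the truncation of $u_j$ at these levels. By \eqref{EL}, $\int|dv|^n\leq b-a$. By the maximum principle, $v$ has oscillation $b-a$ on $\partial B(y,s)$ for $1<s<2$. Morrey's inequality on these spheres gives $(b-a)^n\leq C\int|dv|^n$. Hence $b-a\leq C$, and so $|du_j(y)|\leq C$.

After adding constants and passing to a subsequence, $u_j$ converges in $C^1_{\loc}$ on the connected set $V_0=\tN\setminus\overline{B(o,3)}$. The limit $G$ is $n$-harmonic and $|dG|\leq C$. If $dv$ has compact support in $V_0$, then \eqref{EL} yields
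$$\int dv\wedge(dG)^\sharp=-\int_{\ell_+}dv .$$
Thus the integral of $(dG)^\sharp$ over a sphere in $V_0$ is, up to sign, the intersection number of that sphere with $\ell_+$. In particular $G$ is not constant. By properties a) and b) of $\ell$,
\begin{equation}\label{noflux}
\int_S(dG)^\sharp=0\quad\text{for all spheres $S$ in }B(y,R),
\end{equation}
provided that $y$ is far enough from $o$, depending on $R$.

\emph{Step 2: an unbounded function with bounded gradient.} Let $V_1=\tN\setminus B(o,4)$. If $G$ is not bounded below on $V_1$, put $\phi=G$. Otherwise let $m=\inf_{V_1}G$. For large $j$ the function $u_j$ is a supersolution in $B(o,5)$, so $G\geq m$ on all of $V_0$. The strong maximum principle gives $G>m$ there, and we put $\phi=\log(G-m)$. In both cases $\phi$ is unbounded on $V_1$. In both cases $d\phi$ is bounded on $V_1$; in the second case this follows from Harnack's inequality and the gradient estimate.

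\emph{Step 3: passing to infinity.} Let $\lambda(R)$ be the supremum of $|d\phi|$ outside $B(o,R)$. This function is non-increasing, and $\int_4^\infty\lambda=\infty$ because $\phi$ is unbounded. So it does not decay exponentially, and there are $R_j\geq j+4$ with $\lambda(R_j+j)\geq\lambda(R_j)/2$. Put $\lambda_j=\lambda(R_j)>0$. Choose $y_j\notin B(o,R_j+j)$ with $|d\phi(y_j)|\geq\lambda_j/4$, and note that $|d\phi|\leq\lambda_j$ on $B(y_j,j)$.

Choose $\gamma_j\in\Gamma$ so that the points $\gamma_j^{-1}y_j$ stay in a compact set. In the two cases of Step 2, respectively, define
$$U_j=\frac{G\circ\gamma_j-G(y_j)}{\lambda_j},\qquad U_j=\frac{G\circ\gamma_j-G(y_j)}{\lambda_j\,(G(y_j)-m)} .$$
These functions are $n$-harmonic on $B(\gamma_j^{-1}y_j,j)$. They vanish at the center, where $|dU_j|\geq1/4$. In the first case $|dU_j|\leq1$, and in the second $|d\log(1+\lambda_jU_j)|\leq\lambda_j$.

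A subsequence converges in $C^1_{\loc}$ to a non-constant $n$-harmonic function $U$ on $\tN$, and we may assume that $\lambda_j\to\lambda_\infty$. By \eqref{noflux}, $dU$ is admissible. In the first case, and also in the second if $\lambda_\infty=0$, we have $|dU|\leq1$, and we take $\rho=|dU|$. Otherwise $h=1+\lambda_\infty U$ is positive, and we take $\rho=|d\log h|\leq\lambda_\infty$.
\end{proof}

\section{Discontinuous mappings in $W^{1,p}(\mathbb B^n,N)$}\label{S5}

We give smooth manifolds their Whitehead triangulations. A PL mapping between closed oriented $n$-manifolds is \emph{positive} if, for some triangulations, it maps every $n$-simplex onto an $n$-simplex and preserves its orientation. Positive mappings are Lipschitz, quasiregular and surjective.

We need positive mappings with a prescribed domain. In dimension three, branched coverings in a given homotopy class were constructed by Edmonds \cite{E}. The next two lemmas give the weaker statement that we need in higher dimensions. They use only general position, unknotting of graphs and handle cancellation, for which see \cite{RS}.

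\begin{lemma}\label{surgery}
If there is a mapping of non-zero degree from $X_0$ or $X_1$ to $N$, then there is a positive mapping $X_k\to N$ for some $k$.
\end{lemma}

\begin{proof}
We may assume that the given mapping $g$ has positive degree and is simplicial and non-degenerate. Let $\nu$ be the number of $n$-simplices of its domain. Over each $n$-simplex of $N$, match the negatively mapped simplices with distinct positively mapped ones. At least one positive simplex is left over; choose one and call it \emph{spare}.

Let $m>n+3^nn\nu$ and let $\Sigma$ be the $(n-1)$-skeleton of $N$. By general position, there are orientation preserving PL homeomorphisms $\Phi_1,\dots,\Phi_m$ of $N$ such that no point lies in more than $n$ of the sets $\Sigma_j=\Phi_j(\Sigma)$. Choose $\delta>0$ so that a set of diameter less than $3\delta$ meets at most $n$ of them. Take $m$ disjoint copies of the domain, mapped by $\Phi_j\circ g$.

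Order all negative simplices of all copies. Identify each with $[0,1]^n$ by a PL homeomorphism. Divide it into one \emph{inner} cube and a single layer of congruent \emph{small} cubes along the boundary. Make the layers successively so fine that the image of each small cube has diameter less than $\delta$ and meets the images of at most $3^n$ small cubes from its own simplex and from each earlier one.

We now assign to each cube $D$ a ball $D'$ with the same image, lying in the interior of a positive simplex, so that the balls $D'$ are disjoint. For an inner cube, we take $D'$ in the matched simplex.

The small cubes are treated in order. The $\delta$-neighborhood of the image of $D$ meets at most $n$ of the $\Sigma_j$. This has two consequences. First, for at least $m-n$ indices $j$ the image of $D$ lifts to the interior of a spare simplex of the $j$-th copy. Second, it meets the images of at most $3^nn\nu$ previously treated small cubes, since the image of a small cube of the $j$-th copy touches $\Sigma_j$. So one of the available copies has not been used for any of these cubes, and we place $D'$ there.

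Remove the interiors of all the $D$ and $D'$, and identify points of $\partial D$ and $\partial D'$ that have the same image. Up to PL homeomorphism, this replaces the inner collar of $\partial D$ by the outer collar of $\partial D'$. The result is therefore a PL manifold, obtained from the $m$ copies by oriented $0$-surgeries. Each of its components is some $X_k$. Only positively mapped pieces remain, so each component maps positively to $N$.
\end{proof}

\begin{lemma}\label{handles}
Let $n\geq4$, and let $\pi_1(N)$ be free of rank $r\in\{0,1\}$. If there is a positive mapping $b:X_k\to N$, then there is a positive mapping $X_r\to N$.
\end{lemma}

\begin{proof}
Write $X_k=\partial W$, where $W$ is an $(n+1)$-ball with $k$ one-handles. If $r=1$, then $b_*\neq0$, since $b$ has non-zero degree. After handle slides, the handles represent a basis $x_0,x_1,\dots,x_m$ of $\pi_1(X_k)$ with $b_*x_i=0$ for $i\geq1$. If $r=0$, omit $x_0$ here and below.

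Choose two wedges of circles $c,c'\subset X_k$, with the same base point, whose petals represent
$$(x_0;\ x_1,\dots,x_m;\ 1,\dots,1)\quad\text{and}\quad(x_0;\ 1,\dots,1;\ x_1,\dots,x_m).$$
Off the $(n-2)$-skeleton $b$ is a local homeomorphism. So by general position we may assume that $b$ embeds a neighborhood of each wedge. The embeddings $b|_c$ and $b|_{c'}$ are homotopic. Since $n\geq4$, they are ambient isotopic. Hence, on a second copy $\partial W'$ of $X_k$, there is a positive mapping $b'$ that sends the petals of $c'$ onto the corresponding petals of $b(c)$.

A thin regular neighborhood of $b(c)$ is a product $S\times[-1,1]$, where $S$ is an $(n-1)$-dimensional handlebody. It has homeomorphic lifts $H\supset c$ and $H'\supset c'$. Slit $\partial W$ and $\partial W'$ along the lifts of $S\times\{0\}$, and reglue the sides crosswise. Then $b$ and $b'$ combine to a positive mapping $X\to N$.

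The space $X$ is the boundary of the manifold obtained from $W$ and $W'$ by identifying $H$ with $H'$ through the reflection $(s,t)\mapsto(s,-t)$. That manifold is the boundary connected sum of $W$ and $W'$, with one $2$-handle attached for each petal. The attaching circles represent $x_0(x_0')^{-1}$, $x_i$ and $(x_i')^{-1}$, $1\leq i\leq m$. Homotopic links of circles are isotopic in dimension $n\geq4$. So these $2$-handles cancel the $1$-handles $x_0$, $x_i$ and $x_i'$. Only the handle $x_0'$ remains, and $X=X_r$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{T2}]
By Lemma~\ref{rank}, $N$ has a finite cover $N'$ whose fundamental group is free of rank $r\in\{0,1\}$. We claim that there is a positive mapping $X_r\to N'$. If $n=3$, then $N'=X_r$ by the prime decomposition and the Poincar\'e conjecture. If $n\geq4$, it suffices by Lemmas~\ref{surgery} and~\ref{handles} to find a mapping $X_r\to N'$ of non-zero degree.

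For $r=0$ the rational Hurewicz theorem provides one. For $r=1$ the same theorem gives $\pi_{n-1}(\tN)\otimes\mathbb Q=H_{n-1}(\tN;\mathbb Q)=\mathbb Q$. Let $t$ generate $\pi_1(N')$. The Wang sequence identifies $H_n(N';\mathbb Q)$ with the kernel of $t-1$ on this group, so $t$ acts trivially on it. Hence $t$ fixes an element of infinite order in $\pi_{n-1}(N')$. The corresponding mapping $\Sph^{n-1}\vee\Sph^1\to N'$ therefore extends to $X_1$. By naturality of the Wang sequence, the extension has non-zero degree. This proves the claim.

By Alexander's theorem \cite{A} there is also a positive mapping $X_1\to X_0$. So in both cases we obtain a positive mapping $b:\Sph^{n-1}\times\Sph^1\to N$. With the appropriate sign, put
$$f(x)=b\big(x/|x|,\,e^{\pm i\log|x|}\big).$$
This mapping is weakly quasiregular and satisfies $|Df|\leq C/|x|$. Hence $f\in W^{1,p}(\mathbb B^n,N)$ for all $p<n$. It maps every punctured neighborhood of $0$ onto $N$.
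\end{proof}

\begin{remark}
The two exceptional classes differ on the Orlicz scale. The mapping $f$ above lies in $W^{1,P}$ whenever \eqref{div} fails. So when $\tN$ has the cohomology of $\Sph^{n-1}$, the continuity theorem of \cite{GH} is sharp even for bounded distortion.

When $\tN$ has the cohomology of $\Sph^n$, no class with $P(t)=o(t^n)$ forces continuity. Indeed, as in \cite[Section~3]{OP}, a M\"obius conjugate of the threefold winding map sends any cap $B\subset\Sph^n$ onto $\Sph^n$ and fixes $\partial B$. Its distortion and $n$-energy are bounded independently of $B$. Its $P$-energy is at most $P(t)|B|+C\sup_{s\geq t}P(s)/s^n$ for every $t$, so it tends to zero with $|B|$. Modify the identity in this way on disjoint caps shrinking rapidly to a point, and compose with a positive mapping $\Sph^n\to N$. This covers the targets left undecided in \cite{GH}.
\end{remark}

\begin{example}\label{schottky}
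Let $r\geq2$ and $p<n$. Consider a Schottky group that pairs $2r$ small balls in $\Sph^n$, with fundamental domain $\mathcal F$. Give the quotient $X_r$ a metric in its conformal class. The projection $f$ from the domain of discontinuity is conformal, and
$$\int|Df|^p\leq C\sum_\gamma\sup_{\mathcal F}|\gamma'|^{n-p}.$$
If the balls are small enough, the series converges and the limit set has zero $(n-1)$-measure. Then $f\in W^{1,p}(\Sph^n,X_r)$ is weakly $1$-quasiregular and discontinuous. So $X_r$ must be excluded in Theorem~\ref{T3}.

Similarly, $\Sph^n\setminus\Sph^1$ is conformal to $\mathbb H^2\times\Sph^{n-2}$. Its projection onto the product of a closed hyperbolic surface with $\Sph^{n-2}$ lies in $W^{1,p}$ for all $p<n-1$. Thus the exponent in Theorem~\ref{T3} is at least $n-1$.
\end{example}

\section{Proof of Theorem~\ref{T3}}\label{S6}

The statement is local in $M$. After replacing $K$ by $2K$, we may assume that the domain is a Euclidean cube $\Omega$.

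The \emph{cluster set} $\mathcal C(f,x)$ is the intersection over $r>0$ of the essential ranges of $f|_{Q(x,r)}$. It is compact and non-empty, and every neighborhood of it contains the essential range of $f$ on a small cube around $x$. If $\psi\in C(N)$ and $\psi\circ f$ has a continuous representative near $x$, then $\psi$ is constant on $\mathcal C(f,x)$.

The following Casorati--Weierstrass lemma holds for all closed targets.

\begin{lemma}\label{CW}
There is $\eps=\eps(n,K)>0$ such that if $f\in W^{1,n-\eps}(\Omega,N)$ is weakly $K$-quasiregular and $\mathcal C(f,x)\neq N$, then $|Df|\in L^{n+\eps}$ near $x$.
\end{lemma}

\begin{proof}
Take a $2$-bi-Lipschitz chart around a boundary point of $\mathcal C(f,x)$. In this chart there is a Euclidean ball $B(z,\delta)$ that is disjoint from $\mathcal C(f,x)$ and has a point $y_0\in\mathcal C(f,x)$ on its boundary. We may assume that $\overline{B(z,2\delta)}$ lies in the chart. Put $B_0=B(z,\delta/2)$ and $V=N\setminus\overline{B_0}$.

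Let $\zeta$ be a coordinate function of the chart. Let $\alpha$ minimize the $L^n$ norm among closed $1$-forms on $N$ that equal $d\zeta$ on $B_0$. Then $\int\theta\wedge\alpha^\sharp=0$ for every smooth closed $1$-form $\theta$ with compact support in $V$. So $\alpha$ is conformally harmonic in $V$. By Poincar\'e duality all periods of $\alpha^\sharp$ in $V$ vanish, so $\alpha$ is admissible.

On $B(z,\delta)$ the form $\alpha$ has a primitive in $W^{1,n}$, whose trace on $\partial B_0$ is not constant. Hence $\rho=|\alpha|$ is positive at some point $y_1\in B(z,\delta)\setminus\overline{B_0}$.

Choose an orientation preserving, $C(n)$-bi-Lipschitz diffeomorphism $\Phi$ of $N$ with the following properties. It is the identity outside $B(z,2\delta)$, and on $\overline{B(z,\delta)}$ it is a similarity that fixes $z$ and sends $y_0$ to $y_1$. Then $u=\Phi\circ f$ is weakly $C(n)K$-quasiregular. Its cluster set at $x$ contains $y_1$ and is contained in $V$. So on a small cube around $x$, the mapping $u$ takes values in a compact subset of $V$. By Proposition~\ref{density}, $\rho(u)|Du|\in L^{n+\eps}$ near $x$.

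Take $\psi\in C_c^\infty(\{\rho>0\})$ with $\psi(y_1)=1$. Near $x$ the function $\psi\circ u$ belongs to $W^{1,n+\eps}$, so it is continuous. Hence $\psi=1$ on $\mathcal C(u,x)$. It follows that $\rho(u)$ is bounded away from zero near $x$, and so $|Du|\in L^{n+\eps}$ there.
\end{proof}

Now let $\eps=\eps(n,K)$ be small enough for Proposition~\ref{density} and Lemma~\ref{CW}. Let $f\in W^{1,n-\eps}(\Omega,N)$ be weakly $K$-quasiregular, with lift $\tf$. Let $\rho$ be the bounded admissible density given by Proposition~\ref{exist}.

Choose a non-zero smooth function $\psi\geq0$ supported in a small ball of $\tN$ on which $\rho$ is bounded away from zero. It descends to a non-constant continuous function $\Psi$ on $N$, and
$$\Psi\circ f=\sup_{\gamma\in\Gamma}\ \psi\circ\gamma\circ\tf .$$
Apply Proposition~\ref{density} to each of the mappings $\gamma\circ\tf$. For $\Omega'\Subset\Omega$ we obtain
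$$\|D(\psi\circ\gamma\circ\tf)\|_{L^{n+\eps}(\Omega')}\leq C\|\rho(\gamma\circ\tf)\,Df\|_{L^{n+\eps}(\Omega')}\leq C\|\rho\|_\infty\|Df\|_{L^{n-\eps}(\Omega)},$$
where $C$ does not depend on $\gamma$. By Morrey's inequality the functions $\psi\circ\gamma\circ\tf$ are locally H\"older continuous, uniformly in $\gamma$. Hence $\Psi\circ f$ has a continuous representative.

Every cluster set of $f$ thus lies in a level set of $\Psi$, and so differs from $N$. By Lemma~\ref{CW}, $f\in W^{1,n+\eps}_{\loc}$. In particular $f$ is continuous and quasiregular. \qed

\section{Proofs of Theorem~\ref{T2} and Corollary~\ref{C4}}\label{S7}

\begin{proof}[Proof of the first part of Theorem~\ref{T2}]
By Theorem~\ref{T3} and Lemma~\ref{rank}, we may assume that $\vol=d\eta$ on $\tN$, where $\eta$ is bounded and smooth. As before, the domain is a cube $\Omega$.

Scale $N\subset\R^\nu$ so that the nearest point projection $\Pi$ is smooth on the $3$-neighborhood of $N$, and put $\omega=\Pi^*\vol$. We apply Lemma~\ref{flux} with
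$$g=|Df|,\qquad w=f,\qquad\Xi=\tf^*\eta,\qquad\Xi_i=\tfrac1nf^*(\iota_{e_i}\omega),$$
where $e_1,\dots,e_\nu$ is the standard basis. Here $*\sum_i df_i\wedge\Xi_i=J_f\geq g^n/K$, so only \eqref{fl} needs checking.

Suppose that $\tf$ is continuous and of class $W^{1,q}$ on $\partial Q$, and that $|f-c|\leq1$ there. On the Euclidean ball $\overline{B(c,1)}$ the projection $\Pi$ has a lift $\tilde\Pi$ with $\tf=\tilde\Pi\circ f$ on $\partial Q$. On that ball $\tilde\Pi^*\eta$ is a primitive of $\omega$. So is the form
$$\eta_c(y)=\int_0^1s^{n-1}\iota_{y-c}\,\omega(c+s(y-c))\,ds=\tfrac1n\,\iota_{y-c}\,\omega(y)+O(|y-c|^2).$$
Their difference is exact. Hence $\int_{\partial Q}\Xi=\int_{\partial Q}f^*\eta_c$, and \eqref{fl} follows.

Thus $|Df|$ is $L$-regular with $L=L(N,K)$. By Lemma~\ref{self}, if $f\in W^{1,n-\eps}$ with $\eps=\eps(N,K)$, then $f\in W^{1,n+\eps}_{\loc}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
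The Zorich mapping $\R^n\to\R^n\setminus\{0\}$ shows that $X_1$ is quasiregularly elliptic. By Section~\ref{S5}, so is every manifold in the second part of Theorem~\ref{T2}. Hence the first part applies to $N$. Let $p\in(n-1,n)$ be the exponent it provides, or the exponent of Theorem~\ref{T3} when that applies, and put $\delta=n-p$.

Let $E'\subset E$ be the closed set of points near which the given mapping $f$ has no quasiregular extension. Since $E$ is nowhere dense, $f$ extends to $M\setminus E'$. Suppose that $E'\neq\varnothing$. The set $E'$ is covered by countably many closed sets of upper Minkowski dimension less than $\delta$. By Baire's theorem, there is a coordinate ball $B$ centered on $E'$ such that $E'\cap B$ has upper Minkowski dimension less than some $d<\delta$.

By the Miniowitz--Zalcman lemma \cite[Section~2]{OP}, a non-normal family of mappings into $N$ with uniformly bounded distortion rescales to a non-constant quasiregular mapping $\R^n\to N$. So all such families are normal. Caccioppoli's inequality in charts then gives $\int_Q|Df|^n\leq C$ for every Whitney cube $Q$ of the complement of $E'$ near the center of $B$.

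There are at most $C2^{jd}$ such cubes of side $2^{-j}$. By H\"older's inequality, on a smaller concentric ball $B'$,
$$\int_{B'}|Df|^p\leq C\sum_j2^{jd}\,2^{-j(n-p)}<\infty .$$
Since $E'$ has zero $(n-1)$-measure, $f\in W^{1,p}(B',N)$. By the choice of $p$, the mapping $f$ is quasiregular in $B'$. This contradicts the definition of $E'$.
\end{proof}

\end{document}
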